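# Wavelet phase retrieval for the Morlet wavelet and for generic analytic wavelets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the modulus of the continuous Morlet wavelet transform determines every $f\in L^2(\mathbb R)$ up to a constant phase. For real or analytic signals, positive scales suffice. We also prove uniqueness on the whole Hardy space for every wavelet whose Fourier transform is holomorphic and exponentially decaying in a sector and has a generic first-order expansion at frequency zero. This establishes, for continuous scales, the generic uniqueness expected by Mallat and Waldspurger. The signals need not be smooth or bandlimited.

## 1. Introduction

Let $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$. For $\psi\in L^2(\mathbb R)$ put $m=\overline{\hat\psi}$ and
$$Wf(b,a)=\frac1{|a|}\int f(x)\,\overline{\psi\Big(\frac{x-b}a\Big)}\,dx=\frac1{2\pi}\int\hat f(\xi)\,m(a\xi)\,e^{ib\xi}\,d\xi .$$
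Write $f\sim g$ if $f=\lambda g$ with $|\lambda|=1$. Let $\mathcal H_+=\{f\in L^2:\operatorname{supp}\hat f\subset[0,\infty)\}$ be the space of analytic signals. The wavelet phase retrieval problem asks whether $|Wf|=|Wg|$ implies $f\sim g$.

### Previous results

- Mallat and Waldspurger [9] proved uniqueness on $\mathcal H_+$ for Cauchy wavelets, from two scales. They expected uniqueness for generic wavelets but could not prove it. Waldspurger [10] states the conjecture again and says that a theory for general wavelets "seems out of reach". The method of [9] uses holomorphy of the transform in $b+ia$, which essentially characterizes Cauchy wavelets [6].
- For real signals, sign retrieval is known for certain real wavelets, including bandlimited wavelets [3] and Poisson wavelet systems [2]. For complex wavelets with finitely many vanishing moments, including Morlet's, Alaifari, Bartolucci and Wellershoff [1] proved uniqueness for real *bandlimited* signals.
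- Liu, Ning, Wu and Zhang [8] recover complex *bandlimited* signals from a Morlet wavelet together with a second wavelet. They ask whether Morlet magnitudes alone can achieve phase retrieval.
- Führ [4] recently proved that *there exists* an admissible wavelet doing phase retrieval on all of $L^2(\mathbb R)$, with scales $a\ne0$. His theorem also gives operator recovery, in any dimension. It does not decide the question for a prescribed wavelet such as Morlet's.

### New results

We say that $\psi$ satisfies **(H)** if $m(\xi)=C_0\,\xi^\alpha M(\xi)$ for $\xi>0$, where $C_0\neq0$, $\operatorname{Re}\alpha\ge0$, $M$ is holomorphic in a sector $S=\{z\ne0:|\arg z|<\theta_0\}$, and for some $\delta>0$ and $0<\varepsilon\le1$,
$$|M(z)|\le Ce^{-\delta|z|},\qquad |M(z)-1-cz|\le C|z|^{1+\varepsilon}\quad(z\in S),\qquad \operatorname{Re}c\ne0 .$$
Nothing is assumed about $m$ on the negative axis.

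**Theorem 1.** Let $\psi$ satisfy (H), and let $f,g\in\mathcal H_+$. If $|Wf|=|Wg|$ on a subset of $\mathbb R\times(0,\infty)$ of positive measure, then $f\sim g$.

The hypothesis is generic in a concrete sense. Consider the vector space of functions $M$ that are holomorphic near $0$ and holomorphic with exponential decay in a sector. Theorem 1 applies to $\xi^\alpha M(\xi)$ for all $M$ outside the single real quadric $\operatorname{Re}\big(M'(0)\overline{M(0)}\big)=0$.

The Morlet wavelet with parameter $\omega>0$ is
$$\psi(x)=(e^{i\omega x}-e^{-\omega^2/2})\,e^{-x^2/2},\qquad m(\xi)=\text{const}\cdot e^{-\xi^2/2}(e^{\omega\xi}-1).$$
It satisfies (H) with $\alpha=1$ and $c=\omega/2$.

**Theorem 2.** Let $\psi$ be the Morlet wavelet and let $f,g\in L^2(\mathbb R,\mathbb C)$.

(a) If $|Wf(b,a)|=|Wg(b,a)|$ for all $b\in\mathbb R$ and $a\neq0$, then $f\sim g$.

(b) If $f,g$ are both real, or both in $\mathcal H_+$, then the scales $a>0$ suffice.

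We also prove two simpler complements.

**Theorem 3.** (a) Let $\psi=\frac{d^n}{dx^n}e^{i\omega x-x^2/2}$, with $n\ge0$ and $\omega>0$. Then $|Wf|$ on $\mathbb R\times(0,\infty)$ determines every $f\in L^2(\mathbb R,\mathbb C)$ up to phase.

(b) Let $a_j\downarrow0$, for example $a_j=2^{-j}$, and suppose $|Wf(\cdot,a_j)|=|Wg(\cdot,a_j)|$ for all $j$. Then $f\sim g$ in each of these cases:

1. $\psi$ satisfies (H), and $f,g\in\mathcal H_+$ lie in the Sobolev space of order $\operatorname{Re}\alpha+1$.
2. $\psi$ is the Morlet wavelet, and $f,g\in L^2(\mathbb R,\mathbb C)$ are real-analytic, for example bandlimited.

In (a), $n=0$ is the Morlet wavelet without its correction term, and $n\geq1$ gives admissible wavelets.

**Scope.** The conjecture in [9, 10] is phrased for geometric sequences of scales and includes stability. We treat uniqueness only. For geometric scales we need the smoothness in Theorem 3(b). We do not decide Theorem 2(a) with positive scales only.

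### The idea

A related problem is studied in the paper of Gröchenig, Jaming and Malinnikova [5] on the short-time Fourier transform. There a zero-free ambiguity function gives phase retrieval. They show that zero-freeness is not confined to the Gaussian, whose transform is holomorphic: it also holds for the one-sided exponentials $t^ne^{-t}\mathbf 1_{t>0}$ and for $\exp(\alpha t-e^t)$. Their rigidity results treat a non-holomorphic transform as a function of $z$ and $\bar z$, and play its zeros against its growth.

Both ideas have parallels here, although no theorem of [5] is needed. The substitution in their Example 5, credited there to Bondarenko, already handles $m(\xi)=\xi^\alpha e^{-\xi^\gamma}\mathbf 1_{\xi>0}$ with $\alpha,\gamma>0$. Put $K(\xi,\xi')=\hat f(\xi)\overline{\hat f(\xi')}-\hat g(\xi)\overline{\hat g(\xi')}$. The Fourier transform in $b$ of $|Wf|^2-|Wg|^2$ at $\eta>0$ is a nonzero multiple of
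$$\int_0^\infty K(\xi+\eta,\xi)\,(\xi(\xi+\eta))^\alpha\, e^{-a^\gamma(\xi^\gamma+(\xi+\eta)^\gamma)}\,d\xi .$$
This is a Laplace transform in $a^\gamma$, so its vanishing forces $K=0$ on $(0,\infty)^2$.

A general wavelet admits no such formula. However, (H) says that $m$ agrees to first order at $0$ with the one-sided exponential $\xi^\alpha e^{c\xi}\mathbf 1_{\xi>0}$. We complexify *both* $b$ and $a$ and study $U=Wf/Wg$. At fine scales, $U$ is translated by $-ica$ in the upper half $b$-plane and by $+i\bar ca$ in the lower one. These motions are incompatible unless level curves of $U$ pile up along the real axis. Jensen's formula and a conservation law rule that out.

Two borrowed ideas are the passage to fine scales [1] and the fact that equal moduli on two parallel lines force periodicity ([9]; compare [7]).

## 2. Proof of Theorem 1

Since $M\neq0$ almost everywhere on $(0,\infty)$, the transform $W$ is injective on $\mathcal H_+$. Constants below may depend on $f,g,\psi$. We write $b=x+iy$, and $dA$ is area measure. For a meromorphic function $X$ put $X^\#(b,a)=\overline{X(\bar b,\bar a)}$, and likewise in one variable.

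### Step 1. A meromorphic function of two variables

Define
$$u_f(b,a)=\int_0^\infty\hat f(\xi)\xi^\alpha M(a\xi)e^{ib\xi}d\xi,\qquad F(b)=\int_0^\infty\hat f(\xi)\xi^\alpha e^{ib\xi}d\xi ,$$
and define $u_g,G$ in the same way. Then $Wf=\text{const}\cdot a^\alpha u_f$ for real $b$ and $a>0$. The functions $u_f,u_g$ are holomorphic on $\Omega=\{a\in S,\ y>-\delta|a|\}$, and $F,G$ are holomorphic for $y>0$.

Put $\mathbf u=(u_f,u_g)$, $\mathbf F=(F,G)$ and $p=\operatorname{Re}\alpha+\frac12$. By (H), $|M(z)-1|\le C|z|$ on $S$. For $y>0$ and $a\in S$, Cauchy–Schwarz gives
$$|\mathbf u|\le C|a|^{-p},\qquad|\mathbf F|\le Cy^{-p},\qquad|\mathbf u-\mathbf F|\le C|a|\,y^{-p-1},\tag{1}$$
$$|\mathbf u-\mathbf F+ica\,\mathbf F'|\le C|a|^{1+\varepsilon}y^{-p-1-\varepsilon}.\tag{2}$$

The function $u_fu_f^\#-u_gu_g^\#$ is holomorphic on the connected set $\{a\in S,\ |y|<\delta|a|\}$. It vanishes on a subset of $\mathbb R\times(0,\infty)$ of positive measure, so it vanishes identically. In particular $f=0$ if and only if $g=0$, and we assume both are nonzero.

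The formulas
$$U=\frac{u_f}{u_g}\quad(y>-\delta|a|),\qquad U=\frac{u_g^\#}{u_f^\#}\quad(y<\delta|a|)\tag{3}$$
now define one meromorphic function on $\mathbb C\times S$, and $UU^\#=1$. Outside a closed discrete set $I$ of indeterminacy points, $U$ is a holomorphic map to the Riemann sphere. Put
$$\sigma_a=\frac{|\partial_aU|}{1+|U|^2},\qquad\sigma_b=\frac{|\partial_bU|}{1+|U|^2}.$$
Since $w\mapsto1/\bar w$ is an isometry of the sphere, both are invariant under $(b,a)\mapsto(\bar b,\bar a)$.

### Step 2. Lower bounds

Fix $b_*=x_*+3i$ with $|x_*|\le1$ and $F(b_*)\ne0$. Suppose $H$ is holomorphic and $|H|\le A$ on $\{y>s\}$, where $0\le s\le1$. The Poisson inequality for $\log|H|$ in the half-plane above height $y$ gives
$$\int_{-3}^3\log\frac A{|H(x+iy)|}\,dx\le C\log\frac A{|H(b_*)|}\qquad(s<y\le2),\tag{4}$$
with an absolute constant $C$.

**Lemma 4.** For almost every $x\in(-2,2)$ there is $C_x$ such that
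$$|F(x+iy)|\ge\exp(-C_xy^{-1/6})\qquad(0<y\le2).$$

*Proof.* We first show that if $H$ is holomorphic and $|H|\le1$ on the unit disc, then
$$\int_{-1/2}^{1/2}\ \sup_{|y|\le1/2}\log\frac1{|H(x+iy)|}\,dx\le C\log\frac1{|H(0)|}.\tag{5}$$
Write $H$ as a Blaschke product times a zero-free function. Harnack's inequality handles the zero-free factor. A zero $w$ contributes $\mathcal G(z,w)=\log|(1-\bar wz)/(z-w)|$, and for $|z|\le3/4$,
$$\mathcal G(z,w)\le C\,\mathcal G(0,w)\log\frac4{|z-w|}.$$
For $|w|\ge7/8$ this is Harnack's inequality again. For $|w|<7/8$ it follows from $\mathcal G(0,w)\ge\log\frac87$. Now use $|z-w|\ge|x-\operatorname{Re}w|$, integrate in $x$, and sum over the zeros. This proves (5).

Let $h=2^{-j}$ with $j\ge0$. By (1), $|F|\le A_j:=C2^{jp}$ on $\{y>h/2\}$, and we may take $A_j\ge1$. Put
$$v_j(x)=\sup_{h\le y\le2h}\log\frac{A_j}{|F(x+iy)|}.$$
Apply (5) to $F/A_j$ on the disc with centre $x_0+\frac32ih$ and radius $h$:
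$$\frac1h\int_{|x-x_0|\le h/2}v_j(x)\,dx\le C\log\frac{A_j}{|F(x_0+\frac32ih)|}.$$
Integrating over $|x_0|\le3$ and using (4) gives $\int_{-2}^2v_j\le C(1+j)$. Hence $\sum_j2^{-j/6}v_j(x)<\infty$ almost everywhere, which implies the lemma. ∎

### Step 3. $U$ varies little with the scale

Fix $0<\kappa<\frac14$ so that the closed disc $|a-1|\le2\kappa$ lies in $S$. Put
$$r_k=(1-\kappa/2)^k,\qquad D_k=\{|a-r_k|<\kappa r_k\}.$$
Choose $k_0\geq1$ so that $|u_f(b_*,r_k)|\ge\frac12|F(b_*)|$ for $k\ge k_0$. Define
$$\mu_k(b)=\int_{D_k}\sigma_a(b,a)^2\,dA(a),\qquad\Gamma(b)=\sum_{k\ge k_0}k^2\mu_k(b).$$
By symmetry, $\Gamma(\bar b)=\Gamma(b)$.

**Lemma 5.** There is a Lipschitz function $\zeta:\mathbb C\to[0,1]$, equal to $1$ on $[-1,1]^2$ and supported in $[-2,2]^2$, such that $\int|\nabla\zeta|^2\,\Gamma\,dA<\infty$.

*Proof.* Let $y>0$. The function $\log|\mathbf u(b,\cdot)|$ is subharmonic, and its Laplacian is $2\sigma_a^2$ where $\mathbf u\ne0$. Jensen's formula gives
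$$\mu_k(b)\le C\log\frac{\max_{|a-r_k|\le2\kappa r_k}|\mathbf u(b,a)|}{|\mathbf u(b,r_k)|},\tag{6}$$
where the right side is read as $\infty$ if the denominator vanishes.

We estimate (6) in two ways. The numerator is at most $A=Cr_k^{-p}$, so (4) with $H=u_f(\cdot,r_k)$ gives
$$\int_{-2}^2\mu_k(x+iy)\,dx\le Ck\qquad(0<y\le2,\ k\ge k_0).\tag{7}$$
The last estimate in (1) shows that, for a small fixed $c_1>0$,
$$\mu_k(b)\le C\,\frac{r_k\,y^{-p-1}}{|F(b)|}\qquad\text{whenever}\qquad\frac{r_k\,y^{-p-1}}{|F(b)|}\le c_1 .\tag{8}$$

We claim that
$$\int_{-2}^2\Gamma(x+iy)\,dy<\infty\quad\text{for almost every }x\in(-2,2).\tag{9}$$
It suffices to consider $y>0$. Split the $k$-th term at $y=k^{-5}$. By (7),
$$\int_{-2}^2\sum_kk^2\int_0^{k^{-5}}\mu_k(x+iy)\,dy\,dx\le C\sum_kk^{-2}<\infty .$$
For $k^{-5}\le y\le2$ and $x$ as in Lemma 4,
$$\frac{r_k\,y^{-p-1}}{|F(x+iy)|}\le r_k\,k^{5(p+1)}\exp(C_xk^{5/6}).$$
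This decays geometrically in $k$, so (8) controls all but finitely many terms. By (7), for almost every $x$ each individual term has a finite integral in $y$. This proves (9).

Let $X$ be the set of $x$ for which the integral in (9) is at most $N$. For large $N$, the set $X$ meets both $(-2,-1)$ and $(1,2)$ in positive measure. Let $\zeta_1$ be the Lipschitz function that equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and has derivative a constant multiple of $\mathbf 1_X$ on each of those two intervals.

Next choose a closed interval $Y\subset(1,2)$ of positive length such that $F$ has no zero in $[-2,2]\times Y$. By (7) and (8), $\Gamma$ is integrable on this rectangle and on its reflection. Let $\zeta_2$ be an even Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and $0$ outside $(-2,2)$, whose derivative is supported in $Y\cup(-Y)$. Then $\zeta(x+iy)=\zeta_1(x)\zeta_2(y)$ has the required properties. ∎

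### Step 4. The spherical area stays bounded

**Lemma 6.** There is a sequence $a_n\to0$ in $S$ such that $U(\cdot,a_n)$ is meromorphic near $[-1,1]^2$ and
$$\sup_n\int_{[-1,1]^2}\sigma_b(b,a_n)^2\,dA(b)<\infty .$$

*Proof.* Let $P$ be the set of $a\in S$ such that $(b,a)\in I$ for some $b\in[-2,2]^2$. It is closed and discrete in $S$. On $S\setminus P$ the function
$$E(a)=\int\zeta(b)^2\,\sigma_b(b,a)^2\,dA(b)$$
is finite and smooth. Put
$$T=\frac{\partial_aU\;\overline{\partial_bU}}{(1+|U|^2)^2}.$$
This is unchanged when $U$ is replaced by $1/U$, so it is smooth off $I$. Also $|T|=\sigma_a\sigma_b$.

With $\Phi=\log(1+|U|^2)$ we have $\sigma_b^2=\partial_b\partial_{\bar b}\Phi$ and $T=\partial_a\partial_{\bar b}\Phi$. Near poles use $1/U$ instead. This gives the conservation law
$$\partial_a(\sigma_b^2)=\partial_bT .$$
Integrating by parts and applying Cauchy–Schwarz, we get
$$|\nabla E|=2|\partial_aE|\le2\int\zeta|\nabla\zeta|\,\sigma_a\sigma_b\,dA(b)\le2\sqrt E\,\Big(\int|\nabla\zeta|^2\sigma_a^2\,dA(b)\Big)^{1/2}.$$
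Thus $\Lambda=\sqrt{1+E}$ satisfies $|\nabla\Lambda|^2\le\int|\nabla\zeta|^2\sigma_a^2\,dA(b)$. By Lemma 5,
$$\sum_{k\ge k_0}k^2\int_{D_k}|\nabla\Lambda|^2dA\le\int|\nabla\zeta|^2\,\Gamma\,dA<\infty .$$

The discs $D_k$ with $k\ge k_0$ cover $S'=\{0<|a|\le r_{k_0},\ |\arg a|<\kappa/2\}$. Two more applications of Cauchy–Schwarz give
$$\int_{S'}|\nabla\Lambda|\,\frac{dA(a)}{|a|}\le C\sum_{k\ge k_0}\Big(\int_{D_k}|\nabla\Lambda|^2dA\Big)^{1/2}<\infty .$$
In polar coordinates, $dA/|a|=dr\,d\varphi$. So almost every ray in $S'$ avoids $P$ and satisfies $\int|\nabla\Lambda|\,dr<\infty$. On such a ray $E$ is bounded, and we take $a_n\to0$ along it. ∎

### Step 5. The two translations are incompatible

Put $U_n=U(\cdot,a_n)$. After passing to a subsequence, the measures $\sigma_b(\cdot,a_n)^2dA$ on $[-1,1]^2$ converge weakly to a finite measure. Choose a real $x_0\in(-1,1)$ that is not an atom of the limit. Then a small disc $B$ around $x_0$ has mass at most $1$ for all large $n$.

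The sphere has area $\pi$ in our normalization. So on $B$ each $U_n$ omits a set of area at least $\pi-1$. In particular, it omits three points whose mutual spherical distances are bounded below independently of $n$. By the Montel–Carathéodory theorem, a subsequence converges locally uniformly on $B$ to a holomorphic map $V$ into the sphere.

By (1) and (3), $V=F/G$ on the upper half of $B$, and $V=G^\#/F^\#$ on the lower half. Move $x_0$ slightly along $\mathbb R$ and shrink $B$, so that $V$ is finite near $\overline B$ and $U_n\to V$ uniformly there. By (2) and (3),
$$U_n=V-ica_nV'+O(|a_n|^{1+\varepsilon})\qquad(y>0,\ G\ne0),\tag{10}$$
$$U_n=V+i\bar ca_nV'+O(|a_n|^{1+\varepsilon})\qquad(y<0,\ F^\#\ne0),\tag{11}$$
locally uniformly on these subsets of $B$.

For large $n$, the functions $R_n=U_n-V+ica_nV'$ are holomorphic and uniformly bounded on $B$. Take $h>0$ so small that the closed disc with centre $z_0=x_0+ih$ and radius $2h$ lies in $B$. Choose $\eta>0$ small, such that $G$ has no zero on $|b-z_0|=(1-\eta)h$ and
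$$\nu:=\frac{\log(2/(1+\eta))}{\log(2/(1-\eta))}>\frac1{1+\varepsilon}.$$
By (10), $R_n=O(|a_n|^{1+\varepsilon})$ on that circle. Hadamard's three-circles theorem gives
$$R_n=O(|a_n|^{(1+\varepsilon)\nu})=o(|a_n|)\qquad\text{on }|b-z_0|=(1+\eta)h .$$

An arc of this larger circle lies in the lower half-plane. On that arc, away from the zeros of $F^\#$, (11) gives
$$R_n/a_n\to2i(\operatorname{Re}c)\,V'.$$
Since $\operatorname{Re}c\ne0$, we conclude that $V'\equiv0$. Hence $F=\lambda G$ for a constant $\lambda$, and so $f=\lambda g$. Equality of the moduli gives $|\lambda|=1$. ∎

## 3. Proof of Theorem 3

### Part (b)

We first note an algebraic fact. Suppose that $F,G$ are locally absolutely continuous on $\mathbb R$, that $\operatorname{Re}c\neq0$, and that almost everywhere
$$|F|^2=|G|^2,\qquad\operatorname{Re}(icF'\bar F)=\operatorname{Re}(icG'\bar G).\tag{12}$$
Put $Z=F'\bar F-G'\bar G$. Differentiating the first identity gives $\operatorname{Re}Z=0$, and the second then gives $Z=0$. Multiplying by $FG$ and using $|F|=|G|$, we obtain
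$$F'G-FG'=0\quad\text{almost everywhere.}\tag{13}$$

*Case 1.* Use $u_f,u_g,F,G$ from Step 1. Now $F,F',G,G'$ belong to the Hardy space $H^2$. By dominated convergence,
$$u_f(\cdot,a)=F-icaF'+o(a)\quad\text{in }L^2(\mathbb R),$$
and likewise for $g$. Comparing the terms of order $1$ and $a_j$ in $|u_f|^2=|u_g|^2$ gives (12). By (13), the $H^1$ function $F'G-FG'$ vanishes identically. So $f$ and $g$ are linearly dependent.

*Case 2.* Fix $b$ and apply Taylor's formula in $Wf(b,a)=\int f(b+ax)\overline{\psi(x)}\,dx$. The region $|ax|>1$ contributes $O(a^N)$ for every $N$, by Cauchy–Schwarz. With $F=-if'$ and $c=\omega/2$ we get
$$Wf(b,a)=C_0\,a\,\big(F(b)-icaF'(b)+O(a^2)\big),$$
and likewise with $G=-ig'$. So (12) and (13) hold. Since $F,G$ are real-analytic, they are linearly dependent. Hence a nontrivial combination of $f,g$ is constant, and it is zero because it lies in $L^2$.

In both cases, linear dependence and equality of the moduli give $f\sim g$. ∎

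### Part (a)

Here $Wf=\text{const}\cdot a^nu_f$, where
$$u_f(b,a)=\int_{\mathbb R}\hat f(\xi)\,\xi^ne^{-a^2\xi^2/2+\omega a\xi}e^{ib\xi}d\xi .$$
This function is entire in $b$ and solves $u_a=au_{bb}-i\omega u_b$.

Suppose $|u_f|=|u_g|\not\equiv0$ on $\mathbb R\times(0,\infty)$. On a small rectangle write $u_f=e^{\ell+i\theta_1}$ and $u_g=e^{\ell+i\theta_2}$, with $\ell,\theta_1,\theta_2$ real and smooth. For $\theta=\theta_1,\theta_2$, the equation becomes
$$\ell_a=a(\ell_{bb}+\ell_b^2-\theta_b^2)+\omega\theta_b,\qquad\theta_a=a(\theta_{bb}+2\ell_b\theta_b)-\omega\ell_b .$$
Put $\Theta=\theta_1+\theta_2$. Subtracting the two versions of the first equation gives
$$(\theta_1-\theta_2)_b\,(\omega-a\Theta_b)=0.$$

If $(\theta_1-\theta_2)_b\ne0$ on an open set, then $\Theta_b=\omega/a$ there. Adding the two versions of the second equation then gives $\Theta_a=0$. Thus $0=\Theta_{ab}=-\omega/a^2$, which is impossible.

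So for some fixed $a>0$ and $|\lambda|=1$, we have $u_f(\cdot,a)=\lambda u_g(\cdot,a)$ on an interval, and hence on $\mathbb R$. Taking Fourier transforms gives $f=\lambda g$. ∎

## 4. Proof of Theorem 2

For $f,g\in\mathcal H_+$, part (b) is Theorem 1. For real $f$, the identity $\psi(-x)=\overline{\psi(x)}$ gives $|Wf(b,-a)|=|Wf(b,a)|$, so the real case follows from (a).

To prove (a), suppose for a contradiction that $f,g$ are linearly independent. We show that they are real-analytic, which contradicts Theorem 3(b).

### Step 1. Periodicity

Up to a constant factor, $Wf$ equals
$$u_f(b,a)=\int_{\mathbb R}\hat f(\xi)\,e^{-a^2\xi^2/2}(e^{\omega a\xi}-1)\,e^{ib\xi}d\xi .$$
This is holomorphic on $\mathbb C\times S$, where now $S=\{|\arg a|<\pi/4\}$. For $a>0$, the formula shows that
$$u_f(b,-a)=-u_f(b+i\omega a,a).$$

Put $U=u_f/u_g$ and $\tilde U(b,a)=U(b+i\omega a,a)$. By the identity theorem, the data at positive scales give $UU^\#=1$, and the data at negative scales give $\tilde U\tilde U^\#=1$. Since
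$$\tilde U^\#(b,a)=U^\#(b-i\omega a,a)=1/U(b-i\omega a,a),$$
we obtain
$$U(b+2i\omega a,a)=U(b,a)\qquad\text{on }\mathbb C\times S.\tag{14}$$

### Step 2. Infinitely many zero curves

The entire functions $u_f(\cdot,1)$ and $u_g(\cdot,1)$ are linearly independent. Choose $b_0$ with $u_g(b_0,1)\ne0$ and $\partial_bU(b_0,1)\ne0$. Put
$$\lambda=U(b_0,1),\qquad h=f-\lambda g.$$

By the implicit function theorem, there are a closed disc $D=\{|a-1|\le\tau\}\subset S$ and a function $\beta$, holomorphic near $D$, such that $U$ is holomorphic at $(\beta(a),a)$ with value $\lambda$. By (14), the same holds at $(\beta(a)-2in\omega a,a)$ for every integer $n$. Since $u_h=(U-\lambda)u_g$,
$$u_h(\beta(a)-2in\omega a,\,a)=0\qquad(a\in D,\ n\in\mathbb Z).\tag{15}$$

### Step 3. The zeros force exponential decay

For $t\in\mathbb R$ put
$$P_t(a)=\int\hat h(t+\xi)\,e^{-a^2\xi^2/2+\omega a\xi}d\xi,\qquad Q_t(a)=\int\hat h(t+\xi)\,e^{-a^2\xi^2/2}d\xi .$$
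These are holomorphic in $a$. By Cauchy–Schwarz, they are bounded on $D$ uniformly in $t$. Completing the square gives
$$u_h(-ita^2,a)=e^{a^2t^2/2}\big(e^{\omega at}P_t(a)-Q_t(a)\big).$$

Define
$$\Psi_t=P_t-e^{-\omega at}Q_t\quad(t>0),\qquad\Psi_t=Q_t-e^{\omega at}P_t\quad(t<0).$$
Since $\operatorname{Re}a>0$, we have $|\Psi_t|\le C$ on $D$, uniformly in $t$. By (15), $\Psi_t(a)=0$ whenever $-ita^2=\beta(a)-2in\omega a$, that is, whenever
$$a-\frac{i\beta(a)}{ta}=\frac{2n\omega}t .\tag{16}$$

For large $|t|$ we have $|\beta(a)/(ta)|<\tau/4$ on $D$. By Rouché's theorem, (16) has a solution in $|a-1|<\tau/2$ for each $n$ with $|2n\omega/t-1|\le\tau/4$. Different $n$ give different solutions. So $\Psi_t$ has at least $\tau|t|/(4\omega)-1$ zeros in that smaller disc. Jensen's inequality on $D$ yields
$$|\Psi_t(1)|\le C\,2^{-\tau|t|/(4\omega)} .$$

Consequently $P_t(1)$ decays exponentially as $t\to+\infty$, and $Q_t(1)$ decays exponentially as $t\to-\infty$. Also $P_t(1)=e^{\omega^2/2}Q_{t+\omega}(1)$. Hence, for some $\gamma>0$,
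$$|Q_t(1)|\le Ce^{-\gamma|t|}\qquad(t\in\mathbb R).$$

### Step 4. Conclusion

The function $t\mapsto Q_t(1)$ is $\sqrt{2\pi}$ times the Fourier transform of $h(x)e^{-x^2/2}$. Therefore $h(x)e^{-x^2/2}$ extends holomorphically to a strip, and $h=f-\lambda g$ is real-analytic.

Moving $b_0$ slightly gives the same conclusion for a second value $\lambda'\ne\lambda$. So $f$ and $g$ are both real-analytic, and Theorem 3(b) contradicts their independence.

Thus $f$ and $g$ are linearly dependent. Since $W$ is injective and $|Wf|=|Wg|$, we have $f\sim g$. ∎

## References

1. R. Alaifari, F. Bartolucci, M. Wellershoff, *Phase retrieval of bandlimited functions for the wavelet transform*, arXiv:2009.05029.
2. R. Alaifari, F. Bartolucci, M. Wellershoff, *Unique wavelet sign retrieval from samples without bandlimiting*, arXiv:2302.08129.
3. R. Alaifari, I. Daubechies, P. Grohs, G. Thakur, *Reconstructing real-valued functions from unsigned coefficients with respect to wavelet and other frames*, J. Fourier Anal. Appl. 23 (2017).
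4. H. Führ, *Phase retrieval for wavelet transforms in arbitrary dimensions*, arXiv:2612.03844.
5. K. Gröchenig, P. Jaming, E. Malinnikova, *Zeros of the Wigner distribution and the short-time Fourier transform*, arXiv:1811.03937.
6. N. Holighaus, G. Koliander, Z. Průša, L. D. Abreu, *Characterization of analytic wavelet transforms and a new phaseless reconstruction algorithm*, arXiv:1906.00738.
7. P. Jaming, *Uniqueness results in an extension of Pauli's phase retrieval problem*, Appl. Comput. Harmon. Anal. 37 (2014).
8. B. Liu, M. Ning, L. Wu, Q. Zhang, *Phase retrieval of bandlimited signals using a Morlet wavelet and an admissible companion*, arXiv:2610.39145.
9. S. Mallat, I. Waldspurger, *Phase retrieval for the Cauchy wavelet transform*, arXiv:1404.1183, Section 7.
10. I. Waldspurger, *Phase retrieval for wavelet transforms*, arXiv:1512.07024, Section III.
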